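# Exact Ramsey degrees of chains in well-founded trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causey and Doebele described the finite colourings of pairs in a well-founded tree of additively indecomposable rank, up to passing to a subtree of the same rank. We prove the corresponding theorem for chains of every finite length in trees of every rank. We define finitely many types of chains, show that every colouring reduces to a function of the type, and show that no type can be avoided. This gives all the Ramsey degrees exactly. In particular, for each $n\ge3$, the infinite ranks with the Ramsey property for $n$-chains are precisely $\omega$ and the epsilon numbers. This solves the problem posed by Causey and Doebele.

## 1. Introduction

A *tree* is a partially ordered set with no infinite chain in which the predecessors of each node are linearly ordered. These are the well-founded trees of [3]. A *subtree* is any subset with the induced order. Put
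$$\rho_P(t)=\sup\{\rho_P(s)+1:s>t\},\qquad \operatorname{rank}P=\sup\{\rho_P(t)+1:t\in P\}.$$
Let $\Lambda_n(P)$ be the set of chains $t_1<\dots<t_n$ in $P$.

The *Ramsey degree* $t_n(\alpha)$ is the least $t$ such that, for every tree $P$ of rank $\alpha$ and every finite colouring of $\Lambda_n(P)$, some subtree of rank $\alpha$ receives at most $t$ colours. Let $\mathfrak R_n=\{\alpha>0:t_n(\alpha)\le1\}$.

### Previous results

Let $P$ have rank $\alpha=\omega^{\omega^{\eta_1}}\cdots\omega^{\omega^{\eta_\ell}}$, where $\eta_1\ge\dots\ge\eta_\ell$. Causey and Doebele [3] define a *separation* function $\varsigma_P$ on $\Lambda_2(P)$ with $\ell$ values. Their main theorem says that every finite colouring of pairs is a function of $\varsigma_Q=\varsigma_P$ on some subtree $Q$ of rank $\alpha$. They prove that this is sharp, so $t_2(\alpha)=\ell$. They also settle $n=1$ for all ranks.

Consequently $\mathfrak R_1$ and $\mathfrak R_2$ consist of the additively and the multiplicatively indecomposable ordinals, respectively. The latter fact predates [3]. They leave open the description of $\mathfrak R_3,\mathfrak R_4,\dots$.

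The results I know for longer tuples allow a loss of rank. Gruenhut and Shelah [5] prove an Erdős–Rado theorem for trees of sufficiently large rank. Marcone, Montalbán and Volpi [6] compute Ramsey ordinals for barriers of countable height, taking the supremum over the number of colours. For tuples of fixed size their values are finite towers of exponentials, which points to the role of epsilon numbers.

### New results

In Section 2 we associate with each ordinal $\alpha\ge1$ a normal form $[\alpha]$. It sorts the decreasing $n$-tuples in $\alpha$ into finitely many explicit *types*. For a tree $P$ of rank $\alpha$, let $\operatorname{tp}_P(t_1,\dots,t_n)$ be the type of $(\rho_P(t_1),\dots,\rho_P(t_n))$.

**Theorem A.** Let $n\ge1$, and let $R\subseteq P$ be trees of the same rank $\alpha\ge1$. For every finite colouring $f$ of $\Lambda_n(P)$ there are a subtree $Q\subseteq R$ of rank $\alpha$ and a function $F$ such that
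$$\operatorname{tp}_Q=\operatorname{tp}_P\quad\text{and}\quad f=F\circ\operatorname{tp}_P\qquad\text{on }\Lambda_n(Q).$$
Moreover, $\operatorname{tp}_P$ takes every possible value on $\Lambda_n(R)$.

For $n=2$ and additively indecomposable $\alpha$, the type is the separation. This case is the main theorem of [3].

**Theorem B.** For all $n,\alpha\ge1$, the degree $t_n(\alpha)$ is finite and equals the number of types of decreasing $n$-tuples in $[\alpha]$. It is computed by the recursion (3) below.

Here are some values, with $\varepsilon$ any epsilon number.

| $\alpha$ | $t_2$ | $t_3$ | $t_4$ | $t_n$ |
|---|---|---|---|---|
| $\omega^\ell$, $1\le\ell<\omega$ | $\ell$ | $\ell^2$ | $\ell^3$ | $\ell^{n-1}$ |
| $\omega^\omega$ | 1 | 3 | 13 | Fubini numbers |
| $\omega^{\omega^\omega}$ | 1 | 2 | 17 | given by (3) |
| $\varepsilon$ | 1 | 1 | 1 | 1 |
| $\varepsilon^\varepsilon$ | 1 | 3 | 11 | little Schröder numbers |

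**Corollary C.** For every $n\ge3$,
$$\mathfrak R_n=\{1,\dots,n\}\cup\{\omega\}\cup\{\alpha:\omega^\alpha=\alpha\}.$$

No countability assumption is made. In contrast, if one must preserve order type, a countable ordinal has finite big Ramsey degrees only when it is below $\omega^\omega$ [7].

The only Ramsey-theoretic result we use is the finite Ramsey theorem. Our treatment of products follows the "tree of trees" idea of [3]. The function $\Delta$ below comes from the stepping-up method [4]. Section 4 borrows the idea of studying maps through their action on types from the theory of canonical functions [1].

## 2. Types

### 2.1 Labellings

A *labelling* of a tree in a well-order $L$ is a map $x$ into $L$ with $x_u>x_v$ whenever $u<v$. The following standard facts follow by induction on rank.

- **(R1)** $\rho_P$ takes every value below $\operatorname{rank}P$. On $\{s:s>t\}$ it takes every value below $\rho_P(t)$.
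- **(R2)** A tree with a labelling in an ordinal $\gamma$ has rank at most $\gamma$.
- **(R3)** If $\phi:\gamma\to\operatorname{rank}P$ is strictly increasing, then $Q=\rho_P^{-1}(\phi[\gamma])$ has rank $\gamma$, and $\rho_P=\phi\circ\rho_Q$ on $Q$.

A *pattern* is a finite tree with a least element, its root. Its edges join vertices to their children. Connected subsets of patterns are patterns, and so are quotients obtained by contracting disjoint connected subsets. A *chain in $L$* is a sequence $a_1>\dots>a_n$, regarded as a labelling of the linear pattern $C_n$.

A *nesting* of a pattern $A$ with $|A|\ge2$ is a family $\mathcal N\ni A$ of connected subsets of size at least two, any two of which are nested or disjoint. Under reverse inclusion, $\mathcal N$ is a pattern with fewer vertices than $A$. For $U\in\mathcal N$, let $\bar U$ be obtained from $U$ by contracting the maximal members of $\mathcal N$ properly contained in $U$.

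A nesting of a chain can branch. This is why we must define types for all patterns.

### 2.2 Terms and their types

An *atom* is $\omega$ or an epsilon number. Equivalently, it is a solution of $2^\kappa=\kappa$ in ordinal arithmetic. *Terms* are built from finite ordinals and atoms by the operations $K+L$, $K\cdot L$ and $c^L$, where the base $c$ is $2$ or an atom. A term $L$ denotes a well-order, which we identify with its order type $|L|$.

An element of $K\cdot L$ has an *inner* coordinate in $K$ and a more significant *outer* coordinate in $L$. An element of $c^L$ is a finitely supported function $L\to c$, whose values we call *digits*. Let $\Delta(a,b)$ be the largest position where $a$ and $b$ differ. For $a>b>b'$,
$$\Delta(a,b)\in\operatorname{supp}a,\qquad \Delta(a,b')=\max\{\Delta(a,b),\Delta(b,b')\}.\tag{1}$$

We define the *type* of a labelling $x$ of a pattern $A$ by recursion on the term.

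1. **Finite ordinal.** The type is $x$ itself.
2. **The atom $\omega$.** The type is the weak order $\{(u,v):x_u\le x_v\}$.
3. **Epsilon number.** All labellings of $A$ have the same type.
4. **Sum $K+L$.** The *pieces* are the maximal connected sets labelled in a single summand. The type records the pieces, their summands, and the type of $x$ on each piece.
5. **Product $K\cdot L$.** The *blocks* are the maximal connected sets with constant outer coordinate. The type records the blocks, the $K$-type of the inner labelling of each block, and the $L$-type of the outer labelling of the quotient by the blocks.
6. **Power $c^L$.** If $|A|=1$, there is one type. Otherwise give each edge $uv$ the *length* $\Delta(x_u,x_v)$. A *cluster* $U$ of *radius* $r(U)=\eta$ is a component of the graph of edges of length at most $\eta$ that contains an edge of length $\eta$. The clusters form a nesting $\mathcal N$, and $r$ is a labelling of $\mathcal N$ in $L$. The digits at position $r(U)$ give a labelling $y_U$ of $\bar U$ in $c$. The type records $\mathcal N$, the $L$-type of $r$, and the $c$-type of each $y_U$.

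In cases 4 and 5, the constituent labellings can clearly be prescribed independently. The same holds in case 6. Given a nesting $\mathcal N$ and labellings $r$ and $y_U$, put
$$x_v=\sum_{v\in U\in\mathcal N}c^{r(U)}y_U(v),\tag{2}$$
with the summands in decreasing order of exponent. The length of an edge is then $r(U)$ for the smallest $U\in\mathcal N$ containing it. Hence the clusters, radii and digit labellings are the prescribed ones.

Let $t(A,L)$ be the number of types of labellings of $A$ in $L$, with $t(\varnothing,L)=1$. For finite $m$, $t(A,m)$ is the number of labellings in $m$. Next, $t(A,\omega)$ is the number of labellings onto initial segments of $\omega$, and $t(A,\varepsilon)=1$. Finally,
$$\begin{aligned}
t(A,K+L)&=\sum_{S}t(S,L)\prod_{C\text{ component of }A\setminus S}t(C,K),\\
t(A,K\cdot L)&=\sum_{\pi}t(A/\pi,L)\prod_{C\in\pi}t(C,K),\\
t(A,c^L)&=\sum_{\mathcal N}t(\mathcal N,L)\prod_{U\in\mathcal N}t(\bar U,c)\qquad(|A|\ge2),
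\end{aligned}\tag{3}$$
and $t(C_1,c^L)=1$. Here $S$ ranges over subsets closed under predecessors, $\pi$ over partitions into connected sets, and $\mathcal N$ over nestings. All these numbers are finite. The first two formulas are the convolutions associated with the two coproducts on rooted trees studied in [2].

### 2.3 Normal forms

Every additively indecomposable ordinal greater than $1$ is uniquely a product $\mu_1\cdots\mu_\ell$ of nonincreasing ordinals of the form $\omega^{\omega^\eta}$, its *factors*. Deleting a factor makes the product smaller. Define a term $[\alpha]$ of order type $\alpha$ as follows.

- If $\alpha$ is $1$ or an atom, then $[\alpha]=\alpha$.
- If $\alpha=\alpha_1+\dots+\alpha_\ell$ with $\ell\ge2$ nonincreasing additively indecomposable summands, then $[\alpha]=[\alpha_1]+[\alpha_2+\dots+\alpha_\ell]$.
- If $\alpha=\mu_1\cdots\mu_\ell$ has $\ell\ge2$ factors, then $[\alpha]=[\mu_1]\cdot[\mu_2\cdots\mu_\ell]$.
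- If $\alpha=\omega^{\omega^\eta}$ is not an atom, then $\alpha=2^\theta$ with $\theta=\omega^{1+\eta}<\alpha$. If the first factor of $\theta$ is an atom, call it $c$ and write $\theta=c\cdot\beta$. Otherwise put $c=2$ and $\beta=\theta$. In both cases $\alpha=c^\beta$, and we set $[\alpha]=c^{[\beta]}$.

For example, $[\omega^{\omega^\omega}]=2^{[\omega^\omega]}$. Base $\omega$ would produce avoidable types here.

In the last case $\beta$ is infinite and additively indecomposable. If $\beta_1$ is its first factor, then:

- **(N1)** $c^{\beta_1}>\max\{c,\beta\}$.
- **(N2)** If $c$ is an atom, then $2^\beta<\alpha$. If $c=\omega$, all factors of $\beta$ equal $\omega$.
- **(N3)** If $c=2$, then $[\beta_1]$ is a power, and $\omega^\beta=2^\beta$.

Indeed, if $c$ is an atom, all factors of $\beta$ are at most $c$. So $\beta<c^\omega\le c^{\beta_1}$, and also $\beta<\theta$. If $c=2$, then $2^{\beta_1}$ is multiplicatively indecomposable and exceeds $\beta_1$, so it exceeds $\beta$. In this case $\beta_1>\omega$, so $\omega\beta=\beta$.

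If $\alpha$ is additively indecomposable, $[\alpha]$ has one type of singleton. If it has just one factor, it also has one type of pair. Thus, for $\alpha=\mu_1\cdots\mu_\ell$, the type of a pair amounts to its *separation*: the largest $i$ such that its members differ in the $\mu_i$-coordinate. Up to indexing, this is the separation of [3].

### 2.4 Three lemmas

**Lemma 1.** Let $g:A'\to A$ be a strictly increasing map of patterns, not necessarily injective. The type of a labelling $x$ of $A$ determines the type of $x\circ g$.

*Proof.* We induct on the term. Finite ordinals and atoms are immediate.

For sums and products, the pieces or blocks of $A$ determine those of $A'$. The map $g$ sends each of the latter into one of the former. For products it also induces a strictly increasing map of the quotients. The induction hypothesis applies to these maps.

For powers, assume $|A'|\ge2$. If $V$ is a cluster of $x\circ g$, let $\hat V$ be the smallest cluster of $x$ containing $g(V)$. By (1), $V$ and $\hat V$ have the same radius. An edge $uv$ of $V$ is shorter than this radius exactly when $g(u),g(v)$ lie in a common proper subcluster of $\hat V$. Starting with $V=A'$, we can therefore recover all clusters of $x\circ g$ from those of $x$. The map $V\mapsto\hat V$ is strictly increasing and preserves radii. The map induced by $g$ from the contraction of $V$ to that of $\hat V$ is strictly increasing and preserves digit labels. Apply the induction hypothesis to these maps. ∎

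Let $y,y'$ be labellings of a pattern $C$ with the same root label $\xi$. Call them *interchangeable* if the following holds for every labelled pattern $A$ and every vertex $u\in A$ labelled $\xi$: gluing the root of $C$ to $u$ gives the same type whether $C$ carries $y$ or $y'$. This is an equivalence relation.

**Lemma 2.** For a fixed term, a fixed $C$ and a fixed $\xi$, there are finitely many interchangeability classes.

*Proof.* We induct on the term. For finite ordinals and $\omega$, there are finitely many labellings with root label $\xi$. For epsilon numbers there is one class. In the other cases we give finitely valued data determining the class of $y$.

For a sum, record the type of $y$ and the class of its restriction to the root piece. For a product, record the type of $y$, the class of the inner labelling of the root block, and the class of the outer labelling of the quotient. These data suffice because gluing merges only the two pieces or blocks containing $u$, and glues the quotients at the corresponding vertex.

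For a power, let $U_1\supsetneq\dots\supsetneq U_s$ be the clusters containing the root. Their radii $\eta_1>\dots>\eta_s$ lie in the finite set $\operatorname{supp}\xi$. Removing the edges $U_iU_{i+1}$ splits the nesting into patterns $\mathcal N_i$ with roots $U_i$. Record:

- the type of $y$ and the radii $\eta_i$;
- the class of each digit labelling $y_{U_i}$, whose root label is $\xi(\eta_i)$;
- the class of each $r|_{\mathcal N_i}$, whose root label is $\eta_i$.

There are finitely many possible records.

After gluing, the clusters avoiding $u$ are those of $A$ and $C$ avoiding $u$. For each $\eta$, the component of $u$ under edges of length at most $\eta$ is the union of its components in $A$ and $C$. Thus the labelled pattern $A$ and the record determine all clusters. The digit labelling of a cluster containing $u$ involves $y$ only if its radius is some $\eta_i$, in which case $y_{U_i}$ is glued on. The labelled nesting is obtained by gluing the $\mathcal N_i$ to a labelled pattern determined by $A$ and the $\eta_i$. Replacing these glued parts one at a time shows that labellings with the same record are interchangeable. ∎

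**Lemma 3.** If $\beta>1$ is additively indecomposable and $\gamma<\beta$, there is a type-preserving order embedding $[\beta]\to[\beta]$ with all values above $\gamma$.

*Proof.* We use induction. For an atom, take $x\mapsto\gamma+1+x$. For a product, apply the induction hypothesis to the outer coordinate. For a power $c^B$, choose $\eta\in B$ with $c^\eta>\gamma$, and a type-preserving embedding $\phi:B\to B$ with values above $\eta$. Move the digit at each position $\delta$ to position $\phi(\delta)$, put the digit $1$ at $\eta$, and put $0$ elsewhere. ∎

## 3. Every colouring reduces to the type

Call a term *plain* if all its bases are atoms. By Cantor normal form, every ordinal is the order type of a plain term.

A *context* $\Phi$ is a finite, possibly empty, composition of operations
$$X\mapsto K+X,\qquad X\mapsto K\cdot X\quad(|K|>0),\qquad X\mapsto\kappa^X,$$
with $K$ plain and $\kappa$ an atom. The function $\xi\mapsto|\Phi(\xi)|$ is strictly increasing and continuous. An order embedding $\phi:X\to X'$ induces an embedding $\Phi(\phi)$. Inclusions of initial segments induce inclusions of initial segments.

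Unwinding the definition, the type of a chain $x$ of length at most $n$ in $\Phi(X)$ is a pair
$$\bigl(o(x),\ X\text{-type of }\partial x\bigr).$$
Here $o(x)$ lies in a finite set depending only on $\Phi$ and $n$. It determines a pattern with at most $n$ vertices, or the empty set, and $\partial x$ is a labelling of this set in $X$. Explicitly, $\partial$ passes to the piece in the upper summand, to the quotient by blocks, or to the nesting, at the three kinds of operation. Both $o$ and $\partial$ depend only on the order of $X$, and
$$o(\Phi(\phi)x)=o(x),\qquad \partial(\Phi(\phi)x)=\phi\circ\partial x.\tag{4}$$

Write $L\cong L'$ if $|L|=|L'|$ and the two terms give the same partitions of labellings into types. The operations on terms respect $\cong$.

**Lemma 4.** Every nonempty plain term is $\cong$ to $K+1$ for a plain $K$, or to $\Phi(\kappa)$ for a context $\Phi$ and an atom $\kappa$.

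*Proof.* The definitions give $K+0\cong K$, $\kappa^0\cong1$, and
$$K+(L+1)\cong(K+L)+1,\qquad K\cdot(L+1)\cong K\cdot L+K,\qquad \kappa^{L+1}\cong\kappa^L\cdot\kappa.$$
For the last identity, suppose first that the root cluster has the largest possible radius. Then its maximal proper subclusters and the remaining single vertices are exactly the blocks on the right. Otherwise there is just one block. In either case both sides record the same data.

Now induct on the term. Finite ordinals and atoms are immediate. If the right operand or exponent has the form $\Phi(\kappa)$, so does the whole term. If it is empty or has the form $L+1$, use the identities above. For $K\cdot L+K$, also apply the induction hypothesis to $K$. ∎

**Proposition 5.** Let $L$ be a plain term or a normal form. Let $P$ have rank $|L|$, and let $f$ finitely colour its chains of length at most $n$. There is a subtree $Q$ of rank $|L|$ on which the colour of a chain depends only on the $L$-type of its $\rho_Q$-values.

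*Proof.* We first treat all plain terms, by induction on $\alpha=|L|$. The case $\alpha=0$ is trivial. Otherwise use Lemma 4.

Suppose $L=K+1$. Choose $t$ with $\rho_P(t)=|K|$. Colour each chain $\bar s$ above $t$ by $f(\bar s)$ together with $f(t,\bar s)$, when the latter is defined. Apply the induction hypothesis and add $t$ to the resulting subtree.

Suppose $L=\Phi(\kappa)$.

*Claim.* For each $\xi<\kappa$ there is a plain $M$ with $|M|<\kappa$ such that every subtree of $P$ of rank $|\Phi(M)|$ contains a subtree $Q_\xi$ of rank $|\Phi(\xi)|$ on which $f$ is a function $F_\xi$ of the $L$-type of the $\rho_{Q_\xi}$-values.

For any plain $M$ with $|M|<\kappa$, the induction hypothesis makes $f$ a function of the $\Phi(M)$-type on a subtree of rank $|\Phi(M)|$. We shall choose $M$ and an embedding $\phi:\xi\to M$, and then apply (R3) to $\Phi(\phi)$.

Let $\kappa=\omega$, and take $M$ to be a large finite ordinal. The $\Phi(M)$-type of $x$ is determined by $o(x)$, the weak order of $\partial x$, and the range $S\subseteq M$ of $\partial x$. So each $S$ of size at most $n$ determines a partial function from pairs $(o,\text{weak order})$ to colours. The number of such functions is bounded independently of $M$. For large $M$, the finite Ramsey theorem gives a $\xi$-element subset of $M$ within which this function depends only on $|S|$. Let $\phi$ enumerate that subset. The claim follows from (4).

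Let $\kappa$ be an epsilon number. Choose a plain $M_0$ of order type $\xi$, and put
$$M_{j+1}=\omega^{M_j},\qquad \phi_0(\gamma)=\gamma,\qquad\phi_{j+1}(\gamma)=\omega^{\phi_j(\gamma)}.$$
All $|M_j|$ are below $\kappa$. In a labelling of the form $v\mapsto\omega^{z_v}$, each edge from $u$ to a child has length $z_u$. The clusters are therefore the sets $\{v:v\ge u\}$ for non-leaves $u$. Such a cluster has radius $z_u$, with digit $1$ at $u$ and digit $0$ elsewhere. So the type of the labelling is determined by the type of $z$ on the non-leaves.

By induction on $j\ge1$, if $y$ labels a pattern with at most $j$ vertices in $\xi$, then the $M_j$-type of $\phi_j\circ y$ depends only on the pattern. Take $M=M_n$ and $\phi=\phi_n$. By (4), the colour on $Q_\xi$ depends only on $o(x)$. This proves the claim.

Choose an increasing cofinal sequence $(\xi_i)_{i<\operatorname{cf}\kappa}$ in $\kappa$. We have $\operatorname{cf}\alpha=\operatorname{cf}\kappa$, and the ranks of the minimal nodes of $P$ are cofinal in $\alpha$. We can thus recursively choose distinct minimal nodes of sufficiently large rank and, by (R3) and the claim, find $Q_{\xi_i}$ above the $i$-th one. There are finitely many possibilities for $F_{\xi_i}$, so one occurs cofinally often. Let $Q$ be the union of the corresponding trees. They are pairwise incomparable, so $\rho_Q$ agrees with their rank functions. By continuity, $Q$ has rank $\alpha$. This completes the plain case.

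Finally let $L=[\alpha]$. Replace every base $2$ by $\omega$ to obtain a plain term $L'$. By (N3), $|L'|=\alpha$. The inclusion $2\subset\omega$ induces an embedding $\iota:L\to L'$, and the $L$-type of $x$ determines the $L'$-type of $\iota\circ x$. Apply the plain case to $L'$, and then (R3) to $\iota$. ∎

## 4. No type can be avoided

A *play* in $L$ is a nonempty finite decreasing sequence in $L$. Its entries are *moves*. The plays, ordered by extension, form a tree $T(L)$ of rank $|L|$.

A *strategy* on $L$ is a labelling of $T(L)$ in $L$. It answers a play $a_1>\dots>a_m$ with *replies* $a_1^*>\dots>a_m^*$, where $a_i^*$ depends only on $a_1,\dots,a_i$.

A strategy is *$N$-canonical* if, for subsequences of length at most $N$ of arbitrary plays, the type of the subsequence determines the type of its replies. It *preserves* a type if these two types always agree for subsequences of that type.

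**Proposition 6.** For all $\alpha,n\ge1$ there is $N$ such that every $N$-canonical strategy on $[\alpha]$ preserves all types of chains of length at most $n$.

We prove this by induction on $\alpha$, always taking $N\ge n$ large enough for the finitely many uses of the induction hypothesis. If $\alpha$ is $1$ or an atom, there is at most one type of each length, and nothing to prove.

### 4.1 Sums

Let $\alpha=\alpha_1+\dots+\alpha_\ell$. By canonicity, moves in summand $i$ receive replies in a fixed summand $G(i)$. The map $G$ is nondecreasing, and (R2) applied to the first $i$ summands gives $G(i)\ge i$. If $G(i)=G(i+1)=j$, then (R2) gives $\alpha_i+\alpha_{i+1}\le\alpha_j\le\alpha_i$, which is false. So $G$ is the identity.

The strategy now restricts to a canonical strategy on each summand, where it preserves types by induction. The type of a chain is determined by the types of its parts in the summands, so it too is preserved.

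### 4.2 Products

Let $\alpha=\mu_1\cdots\mu_\ell$. Pairs of separation $i$ receive replies of a fixed separation $G(i)$. The separation of the ends of a triple is the maximum of its two consecutive separations. Hence $G(\max\{i,j\})=\max\{G(i),G(j)\}$, and $G$ is nondecreasing.

If $G$ omitted $j$, deleting coordinate $j$ from all replies would label $T([\alpha])$ in an ordinal below $\alpha$. This contradicts (R2). So $G$ is the identity.

Call a chain *$i$-pure* if all its pairs have separation $i$. Its type amounts to the $[\mu_i]$-type of its $i$-th coordinates. Play with all other coordinates zero, and read the $i$-th coordinates of the replies. This gives a canonical strategy on $[\mu_i]$. By induction and canonicity, the types of pure chains of length at most $n$ are preserved. By the definition of product types, the type of any chain is determined by its separations and the types of its pure subchains. This completes the product case.

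### 4.3 Powers

Let $[\alpha]=c^B$, where $B=[\beta]$ and $\beta$ has factors $\beta_1,\dots,\beta_\ell$. Put $n'=\max\{n,3\}$. Choose $N>n'$ so that $N-1$ satisfies the proposition for $\beta$ and $n'$. Fix an $N$-canonical strategy.

The *word* of a chain $a_1>\dots>a_m$ is $(\Delta(a_i,a_{i+1}))_{i<m}$. Its *reply word* is the word of its replies. If $c$ is an atom, every finite sequence $(\delta_j)$ in $B$ is a word. If $c=2$, every sequence without repetitions is a word. In both cases take $a_i(\delta)=|\{j\ge i:\delta_j=\delta\}|$.

The digit labellings contribute no further information to the type of a chain. Its type therefore consists of its clusters and the $B$-type of their radii.

A triple with word $(\delta,\delta')$ has *shape* I, E or D according as $\delta<\delta'$, $\delta=\delta'$ or $\delta>\delta'$. The types of triples are $\mathrm I_i$ and $\mathrm D_i$, where $i$ is the separation of $\delta,\delta'$, together with E if $c\ne2$.

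#### Step 1. Shapes are preserved

Let $S(\tau)$ be the shape of the replies to a triple of type $\tau$. Choose $x<y<z$ in $B$ with pairwise separation $i$. Play a chain with word $(z,x,y)$, and let $(x_1,x_2,x_3)$ be its reply word. The pairs $(x_1,x_2)$ and $(\max\{x_1,x_2\},x_3)$ have shape $S(\mathrm D_i)$, while $(x_2,x_3)$ has shape $S(\mathrm I_i)$.

If $S(\mathrm D_i)\ne\mathrm D$, then $x_1\le x_2$, so $S(\mathrm D_i)=S(\mathrm I_i)$. The word $(y,x,z)$ gives the same conclusion if $S(\mathrm I_i)\ne\mathrm I$.

Suppose, then, that $S(\mathrm D_i)=S(\mathrm I_i)=S_0$. Let $u\in B$ have $i$-th coordinate $1$ and all others $0$. Take $p,q\in\{u,u+1\}$, distinct if $c=2$, and play a chain with word $(p,0,q)$. Both consecutive pairs in the reply word have shape $S_0$. Hence so do the replies to the first, second and fourth moves, a triple with word $(p,q)$. These words represent all types of triples in the initial segment $\gamma=c^{\beta_1}$. So every triple played in $\gamma$ receives replies of shape $S_0$.

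Since $\gamma$ is a limit, its plays of length at least two form a tree of rank $\gamma$. Each possibility for $S_0$ contradicts (N1).

- If $S_0=\mathrm D$, the last letter of the reply word labels this tree in $\beta$. So $\gamma\le\beta$.
- If $S_0=\mathrm E$, the reply word is constant. The digit of the last reply at that position labels the tree in $c$. So $\gamma\le c$.
- If $S_0=\mathrm I$, the letters of the reply word are distinct members of $\operatorname{supp}a_1^*$, by (1). So the first move bounds the length of a play, and $\gamma\le\omega\le\beta$.

Thus shapes I and D are preserved.

Suppose now that $c$ is an atom and $S(\mathrm E)\ne\mathrm E$. Then no triple of replies has shape E. For replies $b_1>\dots>b_m$, put
$$H_m=\operatorname{supp}b_m\setminus\{\Delta(b_i,b_m):i<m\}.$$
Let $b_{m+1}$ be a further reply and $\delta=\Delta(b_m,b_{m+1})$. Since E does not occur, $\delta\in H_m$. Clearly $\delta\notin H_{m+1}$. By (1), $H_m$ and $H_{m+1}$ agree above $\delta$. The characteristic functions of the sets $H_m$ therefore label $T([\alpha])$ in $2^\beta$, contrary to (N2). This proves Step 1.

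We note two consequences. First, for moves $p>q>q'$ of a play,
$$\Delta(p,q)=\Delta(p,q')\ \Longrightarrow\ \Delta(p^*,q^*)=\Delta(p^*,q'^*),\tag{5}$$
because the equality says that the shape is not I.

Second, a subsequence of any length has the same clusters as its replies. Indeed, $a_i,\dots,a_j$, with $i<j$, is a cluster exactly when $(a_{i-1},a_i,a_j)$ has shape D and $(a_i,a_j,a_{j+1})$ has shape I, whenever these triples exist.

#### Step 2. Preparation for base 2

In this step $c=2$. By (N3), $[\beta_1]$ is a power, say with base $c_1$. Define an ultrametric $d$ on $B$. Put $d(x,y)=\infty$ if $x,y$ differ outside their first coordinates. Otherwise let $d(x,y)$ be $\Delta$ of their first coordinates, with $d(x,x)=-\infty$.

**(D1)** The type of a labelling in $B$ determines which edges have $d$-length $\infty$, and how the $d$-lengths of two adjacent edges compare.

Indeed, the edges of $d$-length less than $\infty$ are those within blocks. Two adjacent such edges are compared by inclusion of the smallest clusters containing them.

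**(D2)** Let $x,z$ be labellings of the same pattern in $B$. Suppose that $d(x_u,z_u)<\infty$ for every $u$, and that
$$\max\{d(x_u,z_u),d(x_v,z_v)\}<d(x_u,x_v)$$
for every edge $uv$. Then $x$ and $z$ have the same type.

Indeed, the outer coordinates agree, and the ultrametric inequality shows that all edge lengths agree. So the blocks, clusters and radii agree. Each vertex $u$ of a cluster of radius $\eta$ lies on an edge of that cluster. Thus $d(x_u,z_u)<\eta$, and the digits at $\eta$ agree too.

Apply the construction for powers in Lemma 3 to the first coordinate, with $\gamma=\omega$. We obtain a type-preserving embedding $\psi:B\to B$ and a position $\eta$ with $c_1^\eta>\omega$. The first coordinate of each $\psi(\delta)$ ends in the summand $c_1^\eta$. Let $Z(\delta)$ be the infinite set obtained by replacing that summand by natural numbers. For $\zeta\in Z(\delta)$ and $\delta'<\delta$,
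$$\psi(\delta')<\zeta<\psi(\delta),\qquad d(\psi(\delta),\zeta)=\eta<d(\psi(\delta),\psi(\delta')).\tag{6}$$

#### Step 3. Combs

We return to arbitrary $c$. A *comb* is a chain of length at least two whose word is strictly decreasing. Its clusters are its final segments of length at least two, so its type amounts to the $B$-type of its word. By Step 1, the replies to a comb form a comb.

**(C)** If a comb with at most $n'$ letters occurs in a play, its word and reply word have the same $B$-type.

To prove this, given $\delta_1>\dots>\delta_m$ in $B$, play $p_1,q_1,\dots,p_m,q_m$, where
$$(p_i,q_i)=\begin{cases}(c^{\delta_i}\cdot2,\ c^{\delta_i})&\text{if $c$ is an atom},\\ (2^{\psi(\delta_i)},\ 2^{\min Z(\delta_i)})&\text{if }c=2.\end{cases}$$
Put $g_i=\Delta(p_i^*,q_i^*)$. For $i_1<\dots<i_k$, the comb $p_{i_1},\dots,p_{i_k},q_{i_k}$ has a word of the same type as $(\delta_{i_1},\dots,\delta_{i_k})$. By (5), its reply word is $(g_{i_1},\dots,g_{i_k})$.

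The $g_i$ therefore define an $(N-1)$-canonical strategy on $B$. It preserves types of length at most $n'$, by the choice of $N$. This proves (C) for one comb of each type, and canonicity gives it for all.

#### Step 4. Building a branching configuration

Fix a type $\tau$ of chains of length between $2$ and $n$. Let $\delta_1>\dots>\delta_k$, where $k<n$, be the distinct radii of a representative. By (2), we may move the radii by any type-preserving embedding of $B$.

- If $c=\omega$, double their first coordinates, using (N2). Then $\delta_{j+1}+1<\delta_j$.
- If $c=2$, apply $\psi$. Let $Z_j$ be the set from Step 2 lying just below the new $\delta_j$.

Put $w=2$ if $c=2$, and $w=n$ otherwise. Let $X$ be the chain of all $w^k$ elements supported on $\{\delta_1,\dots,\delta_k\}$ with digits below $w$. By (2), $X$ has a subchain of type $\tau$. The nesting of $X$ is the full $w$-ary pattern $W$ with levels $1,\dots,k$. Its radius labelling $\lambda$ equals $\delta_j$ on level $j$.

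We shall find a subsequence $Y$ of a play such that both $Y$ and its replies $Y^*$ have the type of $X$. By Lemma 1, some subchain of $Y$ and its replies then both have type $\tau$. By canonicity, this will finish the proof.

Define recursively a *run of level $j$ with prefix $b$*. A run of level $k+1$ plays the single *terminal move* $b$. A run of level $j\le k$ begins as follows, with an integer $m\ge w$ to be specified.

- **If $c$ is an epsilon number:** play $p=b+c^{\delta_j}\omega$, then choose $m$. Put $b_i=b+c^{\delta_j}(m-i)$.
- **If $c=\omega$:** play $q=b+c^{\delta_j+1}$, then choose $m$, then play $p=b+c^{\delta_j}m$. Put $b_i=b+c^{\delta_j}(m-i)$.
- **If $c=2$:** play $p=b+2^{\delta_j}$, then choose $m$ and $\zeta_1>\dots>\zeta_m$ in $Z_j$. Put $b_i=b+2^{\zeta_i}$.

It then performs *subruns* of level $j+1$ with prefixes $b_1,\dots,b_m$, in that order. We start at level $1$ with prefix $0$. The moves strictly decrease, so they form a play.

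Call $p$ the *marker* of its run. Every later move $a$ of that run has $\Delta(p,a)=\delta_j$. By (5), $\Delta(p^*,a^*)$ is independent of $a$. Call it the *value* of the run.

The markers of nested runs of levels $1,\dots,k$, followed by a terminal move of the innermost one, form a comb with word $(\delta_1,\dots,\delta_k)$. So (C) gives:

**(V)** The values of such nested runs form a chain of the same $B$-type as $(\delta_1,\dots,\delta_k)$.

At the moment when $m$ is chosen, the value is already confined to a known finite set. If $c\ne\omega$, it belongs to $\operatorname{supp}p^*$. If $c=\omega$, apply (C) to $(q,p,a)$, whose word $(\delta_j+1,\delta_j)$ has separation $1$. The value is then obtained from a member of $\operatorname{supp}q^*$ by lowering its first coordinate, which is a natural number.

We now specify $m$ and *retain* $w$ subruns of each run. At level $k$, take $m=w$ and retain all subruns. At a level $j<k$, each subrun recursively yields a full $w$-ary pattern with $k-j$ levels, labelled by its own value and those of its retained descendants. Add to each of these patterns a new root, labelled by the value of the present run. By Lemma 2 and the preceding paragraph, we can choose $m$ in advance so large that $w$ of the resulting labellings are interchangeable. Retain those subruns.

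The initial run and its retained descendants of levels at most $k$ form a copy of $W$. Let $x:W\to B$ give their values. We claim that
$$x\text{ and }\lambda\text{ have the same }B\text{-type}.\tag{7}$$
At the root, replace the labelled subtree at each child by a copy of the one at the first child. Interchangeability shows that the type is unchanged. Repeat this at every vertex of level $2$, then level $3$, and so on. The resulting labelling is constant on each level, with the values from the first branch of $W$. Now (7) follows from (V) and Lemma 1, applied to the level map $W\to C_k$.

#### Step 5. Identifying the type

Let $Y$ be the chain of the $w^k$ terminal moves reached through retained runs. Its clusters correspond to the vertices of $W$, exactly as for $X$. By Step 1, the same holds for $Y^*$. It remains to compare the radii.

For $v\in W$, let $p_v$ be its marker. Choose $a_v>a_v'$ in $Y$ from the first and second retained subruns of $v$. The radii of $Y$ and $Y^*$ at $v$ are, respectively,
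$$y_v=\Delta(a_v,a_v'),\qquad z_v=\Delta(a_v^*,a_v'^*).$$

If $c$ is an atom, then $(p_v,a_v,a_v')$ has shape E. Hence $y=\lambda$ and $z=x$, and (7) finishes this case.

Let $c=2$. If $v$ has level $j$, then $y_v\in Z_j$. By (6) and (D2), $y$ has the type of $\lambda$. We check the hypotheses of (D2) for $x$ and $z$.

The comb $(p_v,a_v,a_v')$ has word $(\delta_j,y_v)$ and reply word $(x_v,z_v)$. By (C) and (D1), $d(x_v,z_v)<\infty$.

Now let $u$ have level $j<k$, let $v$ be either child of $u$, and let $v'$ be its second child. Consider the following combs, whose reply words are computed using (5).

| Comb | Word | Reply word |
|---|---|---|
| $(p_u,p_v,a_v,a_v')$ | $(\delta_j,\delta_{j+1},y_v)$ | $(x_u,x_v,z_v)$ |
| $(p_u,a_u,p_{v'},a_u')$ | $(\delta_j,y_u,\delta_{j+1})$ | $(x_u,z_u,x_{v'})$ |

By (6), (C), (D1) and the ultrametric inequality,
$$d(x_v,z_v)<d(x_u,x_v),\qquad d(x_u,z_u)<d(z_u,x_{v'})=d(x_u,x_{v'}).$$
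Also $d(x_u,x_{v'})=d(x_u,x_v)$, by (7) and (D1). So (D2) applies, and $z$ has the type of $x$, which is that of $\lambda$.

Thus $Y$ and $Y^*$ both have the type of $X$. This completes the proof of Proposition 6. ∎

## 5. Proofs of the main results

**Proof of Theorem A.** Take $N\ge n$ from Proposition 6. Colour the chains of length at most $N$ in $R$ by $\operatorname{tp}_P$, together with $f$ when the length is $n$. By Proposition 5, there is $Q\subseteq R$ of rank $\alpha$ on which both are functions of $\operatorname{tp}_Q$. Write $\operatorname{tp}_P=G\circ\operatorname{tp}_Q$.

By (R1), there is a strictly increasing map $e:T([\alpha])\to Q$ with $\rho_Q(e(a_1,\dots,a_m))=a_m$. Then $\rho_P\circ e$ is an $N$-canonical strategy that acts on types by $G$. By Proposition 6, $G$ fixes every type of length $n$. Hence $\operatorname{tp}_P=\operatorname{tp}_Q$ on $\Lambda_n(Q)$. Finally, (R1) shows that $\operatorname{tp}_Q$ takes every possible value on $\Lambda_n(Q)\subseteq\Lambda_n(R)$. ∎

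**Proof of Theorem B.** Theorem A gives $t_n(\alpha)\le t(C_n,[\alpha])$. Its last assertion shows that the colouring $\operatorname{tp}_P$ forces equality. ∎

The table in the introduction is obtained as follows.

- For $\omega^\ell$, a type is an arbitrary sequence of $n-1$ consecutive separations.
- For $\omega^\omega$, a type is an arbitrary weak order on the $n-1$ letters of the word. These are counted by the Fubini numbers $1,1,3,13,75,\dots$.
- For $\varepsilon^\varepsilon$, a type is a nesting of $C_n$. These correspond to plane rooted trees with $n$ leaves and no vertex with exactly one child, counted by the little Schröder numbers $1,1,3,11,45,\dots$.
- For $\omega^{\omega^\omega}$, the normal form is $2^{[\omega^\omega]}$, so only binary nestings occur. For $n=3$ there are two, each contributing one type. For $n=4$, four nestings are three-element chains, each contributing $3$ types. The fifth is a root with two children, which contributes $3+1+1=5$ types by (3). The total is $17$.

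**Proof of Corollary C.** For finite $m$ we have $t_n(m)=\binom mn$, which is at most $1$ exactly when $m\le n$. An atom has one type of chain of each length, so it belongs to $\mathfrak R_n$.

Let $\alpha$ be infinite and not an atom. If $[\alpha]$ is a sum, an $n$-chain in the first summand and one meeting the last summand have different types. If it is a product, a $1$-pure and a $2$-pure $n$-chain have different types. If it is a power, $n$-chains with strictly increasing and strictly decreasing words have different types, because $n\ge3$. In every case Theorem B gives $t_n(\alpha)\ge2$. ∎
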